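\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
  \newtheorem{dfn}[thm]{Definition}
  \newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\NN{{\mathbb N}}
\def\rH{\tilde{H}}
\def\Du{{\mathbf D}}
\def\eps{\varepsilon}
\def\lk{\operatorname{lk}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\End{\operatorname{End}}
\def\RHom{{\rm R}{\Hom}}

\begin{document}

\title[A generalized lower bound theorem for pseudomanifolds]
{Squarefree modules and a generalized lower bound theorem for pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
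Let $\Delta$ be a $(d-1)$-dimensional pseudomanifold, or more generally a
mod 2 cycle, with arbitrary singularities. For every $k \le (d+1)/2$, we give
a sharp lower bound for $g_k(\Delta)$ in terms of Betti numbers of links.
If $k \le d/2$ and the bound is attained, then $\Delta$ is $(k-1)$-stacked.
For example, every normal pseudomanifold with $d \ge 5$ satisfies
$g_3 \ge -\binom{d+1}{3} \dim H_{d-2}(\Delta;\F_2)$. We also bound the failure
of the Lefschetz property of a Gorenstein* complex in characteristic 0 by the
2-torsion of its links. As a consequence, the $g$-conjecture holds for a
Gorenstein* complex with $d \le 7$, over any field, provided that the single
group $\rH_{d-3}(\Delta;\Z)$ has no 2-torsion.
\end{abstract}

\maketitle

\section{Introduction}
We begin with notation. Let $\Delta$ be a simplicial complex of dimension
$d-1 \ge 1$ with vertex set $V=\{1,\ldots,n\}$. For a field $K$, set
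$S:=K[x_1,\ldots,x_n]$, and let $R:=K[\Delta]$ be the Stanley--Reisner ring.
For $\sigma \subset V$, set $x_\sigma := \prod_{v\in\sigma}x_v$. The empty set
is a face, and its link $\lk\emptyset$ is $\Delta$. The numbers
$g_k(\Delta)=h_k(\Delta)-h_{k-1}(\Delta)$ are given by
$$\sum_k g_k(\Delta)t^k=(1-t)^{d+1}\sum_i (\dim_K R_i)\,t^i .$$

We call $\Delta$ a {\it mod 2 cycle} if it is pure and each face with $d-1$
vertices lies in an even number of facets. All pseudomanifolds without
boundary, orientable or not, are of this kind. A mod 2 cycle is a
{\it normal pseudomanifold} if this even number is always 2 and all links of
positive dimension (including $\Delta$) are connected.

Each link $L$ in a mod 2 cycle has a nonzero fundamental class over $\F_2$.
We discount this class, and set
$$
b_i(L):=\begin{cases}
\dim \rH_i(L;\F_2) & \text{if $i\ne\dim L$,}\\
\dim \rH_i(L;\F_2)-1 & \text{if $i=\dim L$.}
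\end{cases}
$$
Our correction term is
\begin{equation}\label{eps}
\eps_k(\Delta):=\sum_{\substack{\sigma\in\Delta\\ |\sigma|\le k-2}}
\binom{d+1-|\sigma|}{k-|\sigma|}
\sum_{i\ge d+1-k}(-1)^{i-(d+1-k)}\,b_i(\lk\sigma).
\end{equation}
The condition $|\sigma|\le k-2$ could be omitted, since for larger faces
$\dim\lk\sigma<d+1-k$. If $\Delta$ is a normal pseudomanifold, then the top
homology of each link is one-dimensional, and only the faces with
$|\sigma|\le k-3$ contribute.

\begin{dfn}
A mod 2 cycle $\Delta$ is {\it $(k-1)$-stacked} if there is a pure
$d$-dimensional complex $W$ such that $\Delta$ is the mod 2 boundary of the
sum of the facets of $W$, and each face of $W$ of dimension at most $d-k$
belongs to $\Delta$.
\end{dfn}

The main result is the following.

\begin{thm}\label{main}
Let $\Delta$ be a mod 2 cycle of dimension $d-1$, and let
$1\le k\le (d+1)/2$. Then
$$g_k(\Delta)\ \ge\ -\eps_k(\Delta).$$
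If $k\le d/2$ and equality holds, then $\Delta$ is $(k-1)$-stacked.
\end{thm}

For polytopes, this is the generalized lower bound conjecture of McMullen and
Walkup \cite{MW}. Stanley \cite{St1} proved the inequality, and Murai and Nevo
\cite{MN} settled the case of equality. The inequality for homology spheres
over $\F_2$ is a consequence of the Lefschetz theorems of Adiprasito \cite{A}
and Papadakis and Petrotou \cite{PP}. For homology manifolds, these theorems
and the work of Novik and Swartz \cite{NS1} give a bound which is stronger than
ours by the term $\binom{d+1}{k}\dim\rH_{k-1}(\Delta;\F_2)$.

Much less is known in the presence of singularities. Kalai \cite{K} and
Fogelsanger \cite{F} showed that $g_2\ge0$ for normal pseudomanifolds, and
Novik and Swartz \cite{NS2} refined this for a class of isolated singularities.
For all cycles in characteristic 2, Adiprasito, Papadakis and Petrotou
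\cite{APP} proved the Lefschetz property of a certain Gorenstein quotient of
$R$. But for a singular complex the Hilbert function of this quotient is not
known in terms of face numbers and Betti numbers. To our knowledge,
Theorem~\ref{main} is the first sharp bound for $g_k$, $k\ge3$, with no
restriction on the singularities. It also shows that most of them are
irrelevant: only the links of small faces appear, and only through their
homology near the top degree.

In \S2, we compute the Koszul homology of complexes built from squarefree
modules. We use the point of view of Yanagawa \cite{Y1,Y2}, where the modules
$\Ext_S^i(R,\omega_S)$ are squarefree modules recording the local homology of
$\Delta$, and the dualizing complex is used to obtain topological criteria for
ring-theoretic properties. Koszul homology and generic linear sections have
been compared with local cohomology since Schenzel \cite{Sch}; see \cite{MNS}
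for singular complexes.

In \S3, we prove the inequality. The fundamental class gives a morphism from
$R$ to its dualizing complex. Our main observation is that, up to the middle
degree, this morphism kills all the higher Koszul homology of $R$ with respect
to $d+1$ generic linear forms. So this homology can be computed from the
mapping cone, and the Hilbert function of the Gorenstein quotient is not needed.

In \S4, we treat the case of equality. We also show that, under a vanishing
condition on the $b_i$, we have $g_k=0$ if and only if $\Delta$ is
$(k-1)$-stacked.

In \S5, we apply the result to Gorenstein* complexes over an arbitrary field.
The $g$-conjecture predicts that $(g_0,\ldots,g_{\lfloor d/2\rfloor})$ is then
an $M$-sequence (see \cite[\S II.6]{St2}). The usual proof is not available
outside characteristic 2, since Adiprasito and Hakavuori \cite{AH} recently
found a rational homology sphere without the weak Lefschetz property. We bound
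the kernel of the Lefschetz map by the 2-torsion of explicit homology groups,
and obtain the conjecture when this torsion vanishes. We do not prove the
conjecture for all Gorenstein* complexes.

\section{Koszul homology of squarefree modules}
In \S\S2--4, $K:=\F_2(a_{iv}\mid 1\le i\le d+1,\ v\in V)$ is a field of
rational functions. Set
$$\theta_i:=\sum_{v\in V}a_{iv}x_v,\qquad
\theta:=(\theta_1,\ldots,\theta_d),\qquad \ell:=\theta_{d+1},\qquad
\Theta:=(\theta,\ell).$$
For $G\subset V$ with $|G|=d$, let $[G]$ be the (nonzero) determinant of
$(a_{iv})_{1\le i\le d,\,v\in G}$.

Let $X$ be an object of the bounded derived category of finitely generated
$\Z$-graded $S$-modules, and $y$ a sequence of linear forms. We write
$H_p(y;X)$ for the $p^{\rm th}$ homology of the tensor product of $X$ with the
Koszul complex of $y$. Thus $H_p(y;M[-m])=H_{p+m}(y;M)$ for a module $M$.
There is a natural exact sequence
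\begin{equation}\label{ell}
H_p(\theta;X)_{k-1}\xrightarrow{\ell}H_p(\theta;X)_k\to H_p(\Theta;X)_k\to
H_{p-1}(\theta;X)_{k-1}\xrightarrow{\ell}H_{p-1}(\theta;X)_k .
\end{equation}

Recall from \cite{Y1} that a finitely generated $\NN^n$-graded module $M$ is
{\it squarefree} if $x_v$ acts bijectively from degree ${\bf a}$ to degree
${\bf a}+{\bf e}_v$ whenever $a_v>0$. Squarefree modules are closed under
kernels and cokernels of $\Z^n$-graded maps. We write $M_\sigma$ for the
component in the degree of $x_\sigma$, and set
$$\omega_\sigma:=x_\sigma K[x_v\mid v\in\sigma].$$
If $\sigma$ is maximal with $M_\sigma\ne0$, then a nonzero element of
$M_\sigma$ generates a copy of $\omega_\sigma$. By induction, $M$ has a finite
filtration whose quotients are the $\omega_\sigma$, each occurring
$\dim_KM_\sigma$ times.

\begin{lem}\label{layer}
If $|\sigma|\le d+1$, then $H_q(\Theta;\omega_\sigma)$ is concentrated in degree
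$|\sigma|+q$, and has dimension $\binom{d+1-|\sigma|}{q}$.
\end{lem}

\begin{proof}
After a linear change, $|\sigma|$ of the forms act on $\omega_\sigma$ as the
variables $x_v$, $v\in\sigma$, and the others act as zero.
\end{proof}

For integers $r$ and $k$, set
$$\chi_{\ge r}(X)_k:=\sum_{p\ge r}(-1)^{p-r}\dim_KH_p(\Theta;X)_k .$$

\begin{lem}\label{Morse}
If $X'\to X\to X''\to X'[1]$ is a distinguished triangle, then
$\chi_{\ge r}(X)_k\le\chi_{\ge r}(X')_k+\chi_{\ge r}(X'')_k$.
\end{lem}

\begin{proof}
By the long exact sequence, the difference of the two sides is the rank of the
connecting map $H_r(\Theta;X'')_k\to H_{r-1}(\Theta;X')_k$.
\end{proof}

Set $\omega_S:=S(-n)$ and $\Du_r(M):=\RHom_S(M,\omega_S)[n-r]$. We denote the
graded $K$-dual by $(-)^\vee$.

\begin{lem}\label{duality}
Let $M$ be a finitely generated graded module, and $y=(y_1,\ldots,y_r)$ linear
forms such that $M/yM$ has finite length. Then we have an isomorphism
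$$H_p(y;\Du_r(M))\cong H_{-p}(y;M)^\vee(-r)$$
of graded $S$-modules for all $p$.
\end{lem}

\begin{proof}
Let $P$ be the Koszul complex of $y$. Since $\Hom_S(P,S)\cong P[-r](r)$, we have
$\Du_r(M)\otimes P\cong\RHom_S(M\otimes P,\omega_S[n])(-r)$. The homology of
$M\otimes P$ has finite length, so the right side is $(M\otimes P)^\vee(-r)$ by
local duality.
\end{proof}

In the sequel, $D:=\Du_d(R)$. We have $H^m(D)=\Ext_S^{n-d+m}(R,\omega_S)$, which
vanishes for $m<0$. These are squarefree $R$-modules \cite{Y1}, and Hochster's
formula \cite[\S5.3]{BH} gives
\begin{equation}\label{Hochster}
H^m(D)_\sigma\cong\rH_{d-1-|\sigma|-m}(\lk\sigma;K)
\qquad\text{for $\sigma\in\Delta$.}
\end{equation}
Set $A:=R/\theta R$. By Lemma~\ref{duality},
\begin{equation}\label{KoszulD}
H_0(\theta;D)\cong A^\vee(-d),\qquad H_p(\theta;D)=0\quad\text{for all $p>0$.}
\end{equation}

\section{The lower bound}
Throughout this section, $\Delta$ is a mod 2 cycle. Its fundamental class
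defines a linear form $\Psi:A_d\to K$ with
$$\Psi(x_G)=1/[G]\qquad\text{for all facets $G$ of $\Delta$}$$
(see \cite[\S2]{APP} or \cite[\S7.2]{O}). Let $B$ be the quotient of $A$ by the
ideal of elements $f$ with $\Psi((fA)_d)=0$. It is a Gorenstein algebra of socle
degree $d$. The next theorem is the only deep result that we use.

\begin{thm}[{\cite[Theorem~I]{APP}; see also \cite{KX}, \cite[Theorem~7.6]{O}}]
\label{HL}
For $i\le d/2$, the map $\ell^{d-2i}:B_i\to B_{d-i}$ is bijective.
\end{thm}

\begin{lem}\label{cone}
There is a distinguished triangle $R\xrightarrow{\varphi}D\to C\to R[1]$ with
the following properties.
\begin{itemize}
\item[(1)] The image of $A=H_0(\theta;R)\to H_0(\theta;D)$ is isomorphic to $B$
as a graded $S$-module.
\item[(2)] The complex $C$ is a finite iterated extension of the complexes
$\omega_\sigma[-m]$ with $\sigma\in\Delta$ and $m\ge0$, in which
$\omega_\sigma[-m]$ occurs $b_{d-1-|\sigma|-m}(\lk\sigma)$ times.
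\end{itemize}
\end{lem}

\begin{proof}
Set $\omega:=H^0(D)$, and consider the canonical morphism $\omega\to D$. Its cone
is an iterated extension of complexes $M[-m]$, where $m\ge1$ and $M$ has no
elements of negative degree. For these we have $H_p(\theta;M[-m])_0=0$ for all
$p\ge0$. Hence
$$\omega_0=H_0(\theta;\omega)_0\longrightarrow H_0(\theta;D)_0\cong\Hom_K(A_d,K)$$
is bijective. Let $w\in\omega_0$ correspond to $\Psi$. Define $\varphi$ to be the
composite $R\to\omega\to D$, where the first map sends $1$ to $w$, and let $C$ be
its cone. The induced map $A\to A^\vee(-d)$ is $S$-linear and sends $1$ to
$\Psi$. So (1) holds.

Since $\omega$ is $\NN^n$-graded, $w$ has multidegree $0$, and $R\to\omega$ is
$\Z^n$-graded. For a facet $G$, we have $\Psi(x_G)\ne0$, and hence $x_Gw\ne0$. It
follows that $x_\sigma w\ne0$ for all $\sigma\in\Delta$. As $\omega$ is
squarefree, $R\to\omega$ is injective. Therefore $H^0(C)=\omega/R$, and
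$H^m(C)=H^m(D)$ for $m\ne0$. By \eqref{Hochster}, $H^m(C)$ is a squarefree
$R$-module with $\dim_KH^m(C)_\sigma=b_{d-1-|\sigma|-m}(\lk\sigma)$. Now (2)
follows by filtering $C$ by its truncations, and then filtering each $H^m(C)$
as in \S2.
\end{proof}

\begin{prop}\label{key}
If $k\le(d+1)/2$, then $H_p(\Theta;R)_k\cong H_{p+1}(\Theta;C)_k$ for all
$p\ge1$.
\end{prop}

\begin{proof}
By \eqref{ell} and \eqref{KoszulD}, we have $H_p(\Theta;D)=0$ for $p\ge2$. In
view of the long exact sequence of the triangle, it is enough to show that
$\varphi$ induces the zero map on $H_1(\Theta;-)_k$. The sequence \eqref{ell}
gives a commutative diagram
$$
\begin{array}{ccc}
H_1(\Theta;R)_k&\longrightarrow&\{\,f\in A_{k-1}\mid\ell f=0\,\}\\[2pt]
\downarrow&&\downarrow\\[2pt]
H_1(\Theta;D)_k&\longrightarrow&H_0(\theta;D)_{k-1}.
\end{array}
$$
The lower map is injective, since $H_1(\theta;D)=0$. By Lemma~\ref{cone} (1), the
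image of the right map consists of elements of $B_{k-1}$ annihilated by $\ell$.
But $k-1<d/2$, so $\ell$ is injective on $B_{k-1}$ by Theorem~\ref{HL}. Hence the
right map is zero, and so is the left one.
\end{proof}

The next result contains the inequality of Theorem~\ref{main}.

\begin{thm}\label{inequality}
For $1\le k\le(d+1)/2$, we have $\chi_{\ge1}(R)_k\le\eps_k(\Delta)$.
Consequently,
$$g_k(\Delta)+\eps_k(\Delta)\ \ge\ \dim_K(R/\Theta R)_k\ \ge\ 0 .$$
\end{thm}

\begin{proof}
By Lemma~\ref{layer}, $H_p(\Theta;\omega_\sigma[-m])_k$ vanishes unless
$p=k-|\sigma|-m$. For $p\ge0$, its dimension in that case is
$\binom{d+1-|\sigma|}{k-|\sigma|}$. If we set $i:=d-1-|\sigma|-m$, so that
$\omega_\sigma[-m]$ occurs $b_i(\lk\sigma)$ times in $C$, the condition becomes
\begin{equation}\label{index}
p=i-(d-1-k).
\end{equation}
In particular, $p\ge2$ if and only if $i\ge d+1-k$. Hence the sum of
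$\chi_{\ge2}(\omega_\sigma[-m])_k$ over all the pieces in Lemma~\ref{cone} (2) is
exactly $\eps_k(\Delta)$. By Proposition~\ref{key} and Lemma~\ref{Morse},
$$\chi_{\ge1}(R)_k=\chi_{\ge2}(C)_k\le\eps_k(\Delta).$$
Finally, $g_k(\Delta)$ is the Euler characteristic of the degree $k$ part of the
Koszul complex of $\Theta$ on $R$, that is,
$g_k(\Delta)=\dim_K(R/\Theta R)_k-\chi_{\ge1}(R)_k$.
\end{proof}

\begin{cor}\label{Mseq}
Let $k\le(d+1)/2$. Assume that $b_i(\lk\sigma)=0$ for all $i\ge d+1-k$ and all
$\sigma\in\Delta$. Then $g_j(\Delta)=\dim_K(R/\Theta R)_j$ for all $j\le k$. In
particular, $(g_0,\ldots,g_k)$ is an $M$-sequence.
\end{cor}

\begin{proof}
By \eqref{index}, $H_p(\Theta;C)_j=0$ for all $p\ge2$ and $j\le k$. So the
assertion follows from Proposition~\ref{key}.
\end{proof}

\begin{cor}\label{g3}
Let $\Delta$ be a normal pseudomanifold with $d\ge5$. Then
$$g_3(\Delta)\ \ge\ -\binom{d+1}{3}\dim H_{d-2}(\Delta;\F_2).$$
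If $H_{d-2}(\Delta;\F_2)=0$, then $(g_0,g_1,g_2,g_3)$ is an $M$-sequence.
\end{cor}

\begin{proof}
Among the $b_i(\lk\sigma)$ with $i\ge d-2$, only $b_{d-2}(\Delta)$ can be nonzero.
\end{proof}

\begin{exmp}\label{sharp}
(1) Let $0\le s\le k-2$, and let $\Delta$ be the union of the boundaries of two
$d$-simplices which meet in a face $\tau$ with $s$ vertices. Then
$\sum g_it^i=2(1-t^{d+1})-(1-t)^{d+1-s}$. The faces contributing to \eqref{eps}
are the subsets $\sigma$ of $\tau$, each through $b_{d-1-|\sigma|}(\lk\sigma)=1$.
Hence $\eps_k$ is the coefficient of $t^k$ in
$$\sum_{\sigma\subset\tau}t^{|\sigma|}(1-t)^{d+1-|\sigma|}=(1-t)^{d+1-s},$$
and $g_k=-\eps_k$. So equality occurs with singular faces of each of the sizes
which appear in \eqref{eps}.

(2) Let $\Delta$ be the manifold obtained from a stacked sphere by adding one
handle. For $3\le k\le(d+1)/2$, we have $g_k=(-1)^k\binom{d+1}{k}$. The only
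contribution to $\eps_k$ comes from $b_{d-2}(\Delta)=1$, and again
$g_k=-\eps_k$. In particular, Corollary~\ref{g3} is sharp.
\end{exmp}

\section{The case of equality}
We keep the notation of \S3. By Theorem~\ref{inequality}, the equality
$g_k=-\eps_k$ forces $(R/\Theta R)_k=0$. So the following proposition completes
the proof of Theorem~\ref{main}. Filling $\Delta$ by all sets whose small subsets
are faces is the idea of \cite{MW,MN}. The argument of \cite{MN} requires $R$ to
be Cohen--Macaulay. We use instead the commuting operators attached to a flat
piece of a Hilbert function, a standard device in the theory of power sums
(cf.\ \cite{IK}).

\begin{prop}\label{stacked}
If $1\le k\le d/2$ and $(R/\Theta R)_k=0$, then $\Delta$ is $(k-1)$-stacked.
\end{prop}

\begin{proof}
Since $B/\ell B$ vanishes in all degrees $\ge k$, the map $\ell:B_i\to B_{i+1}$
is surjective for $i\ge k-1$. By Gorenstein duality, it is injective for
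$i\le d-k$. Hence it is bijective for $k-1\le i\le d-k$, and this range contains
$k-1$ and $k$.

Set $U:=B_{k-1}$ and $e:=\ell^{k-1}\in U$. For $v\in V$, define
$X_v\in\End_K(U)$ by $x_vu=\ell X_v(u)$. We have $\ell^2X_vX_{v'}(u)=x_vx_{v'}u$,
and $\ell^2$ is injective on $U$. So the $X_v$ commute, and $x_v\mapsto X_v$
defines a $K$-algebra homomorphism $\rho:S\to\End_K(U)$. Note that
$\rho(\theta_i)=0$ for $i\le d$, and $\rho(\ell)=1$. For $f\in S_m$, induction on
$m$ shows that the following equalities hold in $B$:
\begin{equation}\label{flat}
\begin{aligned}
\rho(f)e&=\ell^{k-1-m}f&&\text{if $m\le k-1$,}\\
f&=\ell^{m-k+1}\rho(f)e&&\text{if $m\ge k-1$.}
\end{aligned}
\end{equation}

Let $\Gamma$ be the complex of those $F\subset V$ all of whose subsets with at
most $d+1-k$ elements belong to $\Delta$. Its Stanley--Reisner ideal is generated
by the $x_\sigma$ with $\sigma\notin\Delta$ and $|\sigma|\le d+1-k$. For such
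$\sigma$, we have $\rho(x_\sigma)e=0$ by \eqref{flat}, because $\ell^{m-k+1}$ is
injective on $U$ for $k-1\le m\le d+1-k$. Thus the linear form
$$\psi:S\to K,\qquad \psi(f):=\Psi\bigl(\ell^{d-k+1}\rho(f)e\bigr)$$
factors through the ring $\Lambda:=K[\Gamma]/(\theta,\ell-1)$. By \eqref{flat},
$\psi$ coincides with $\Psi$ on $S_d$.

We claim that each face of $\Gamma$ has at most $d+1$ vertices. Assume that
$F\in\Gamma$ and $|F|=d+2$. Since $k\le d+1-k$, the quotient of $R$ by the
variables outside $F$ agrees with $K[x_v\mid v\in F]$ in degrees $\le k$. Modulo
$\Theta$, the latter is a polynomial ring in one variable. This contradicts
$(R/\Theta R)_k=0$.

Next we describe $\Lambda$. For a prime ideal $\mathfrak p$ of $\Lambda$, the set
$F:=\{\,v\mid x_v\notin\mathfrak p\,\}$ is a face of $\Gamma$. If $|F|\le d$, the
equations $\theta=0$ force all variables into $\mathfrak p$, which is impossible
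as $\ell=1$. So $|F|=d+1$, and $F$ is a facet of $\Gamma$. In
$\Lambda_{\mathfrak p}$ the variables outside $F$ vanish. The remaining equations
$\theta=0$, $\ell=1$ have a unique solution $p_F\in K^F$, namely
$$p_F(v)=[F\setminus\{v\}]/\delta_F,\qquad
\delta_F:=\det(a_{iv})_{1\le i\le d+1,\,v\in F}.$$
Hence $\Lambda_{\mathfrak p}=K$, and $\Lambda$ is a product of copies of $K$, the
projections being the evaluations at the points $p_F$. So there are $c_F\in K$
such that
$$\Psi(f)=\sum_{F\in\Gamma,\ |F|=d+1}c_F\,f(p_F)\qquad\text{for all $f\in S_d$.}$$

Let $G\subset V$ with $|G|=d$. Then $x_G(p_F)=\delta_F\,x_F(p_F)/[G]$ if
$G\subset F$, and $x_G(p_F)=0$ otherwise. Setting $c'_F:=c_F\delta_Fx_F(p_F)$, we
get
$$\sum_{F\supset G}c'_F=[G]\,\Psi(x_G)=
\begin{cases}1&\text{if $G\in\Delta$,}\\0&\text{otherwise.}\end{cases}$$
Choose an $\F_2$-linear map $\lambda:K\to\F_2$ with $\lambda(1)=1$, and let
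$W\subset\Gamma$ be generated by the $F$ with $\lambda(c'_F)=1$. Then $\Delta$ is
the mod 2 boundary of $W$. By the definition of $\Gamma$, the faces of $W$ with
at most $d+1-k$ vertices lie in $\Delta$.
\end{proof}

If we extend the vanishing assumption of Corollary~\ref{Mseq} by one degree, we
obtain the statement of McMullen and Walkup in its original form.

\begin{thm}\label{MWthm}
Let $\Delta$ be a mod 2 cycle and $1\le k\le d/2$. Assume that
$b_i(\lk\sigma)=0$ for all $i\ge d-k$ and all $\sigma\in\Delta$. Then
$g_k(\Delta)\ge0$, with equality if and only if $\Delta$ is $(k-1)$-stacked.
\end{thm}

\begin{proof}
We have $g_k=\dim_K(R/\Theta R)_k$ by Corollary~\ref{Mseq}. In view of
Proposition~\ref{stacked}, it remains to show that $(R/\Theta R)_k=0$ when
$\Delta$ is $(k-1)$-stacked. By \eqref{index}, $H_1(\Theta;C)_k=0$. Hence the map
$$\varphi_*:(R/\Theta R)_k\to H_0(\Theta;D)_k$$
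is injective. We will show that it is zero.

Let $W$ be as in the definition of stackedness, and $J$ the kernel of
$K[W]\to R$. We have a distinguished triangle
$$\Du_{d+1}(J)\to D\to\Du_d(K[W])\to\Du_{d+1}(J)[1].$$
On $H^0(-)_0$, the second morphism induces the natural map
$\rH_{d-1}(\Delta;K)\to\rH_{d-1}(W;K)$. This map is zero, since its source is
spanned by the fundamental class (note that $b_{d-1}(\Delta)=0$), which is a
boundary in $W$. Hence the element $w\in H^0(D)_0$ defining $\varphi$ lifts to
$H^0(\Du_{d+1}(J))_0$. In other words, the composite $S\to R\to D$ factors
through $\Du_{d+1}(J)$. The module $J$ is generated in degrees $\ge d+2-k$, so
Lemma~\ref{duality} gives
$$H_0(\Theta;\Du_{d+1}(J))_k\cong\bigl((J/\Theta J)_{d+1-k}\bigr)^\vee=0 .$$
Since $(S/\Theta S)_k\to(R/\Theta R)_k$ is surjective, we have $\varphi_*=0$.
\end{proof}

\section{Gorenstein* complexes}
Recall that $\Delta$ is {\it Gorenstein*} over a field if, for each
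$\sigma\in\Delta$, the link $\lk\sigma$ has the homology of a
$(d-1-|\sigma|)$-sphere over this field. By the universal coefficient theorem,
$\Delta$ is then Gorenstein* over $\Q$. So we assume in this section that
$\Delta$ is Gorenstein* over $\Q$. It is a normal pseudomanifold, but its links
need not be homology spheres over $\F_2$.

Set $K_0:=\Q(a_{iv})$, $R_0:=K_0[\Delta]$ and $A_0:=R_0/\theta R_0$, where
$\theta$ and $\ell$ are given by the same formulas as before. Then $A_0$ is a
Gorenstein algebra with Hilbert function $h(\Delta)$. We say that $\Delta$ is
{\it Lefschetz in degree $k$} if $\ell:(A_0)_{k-1}\to(A_0)_k$ is injective. If
this holds for all $k\le d/2$, then $(g_0,\ldots,g_{\lfloor d/2\rfloor})$ is the
beginning of the Hilbert function of $A_0/\ell A_0$, and $\Delta$ satisfies the
$g$-conjecture.

For a complex $L$, let $t_i(L)$ be the dimension of $T\otimes\F_2$, where $T$ is
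the torsion subgroup of $\rH_i(L;\Z)$.

\begin{thm}\label{Gor}
For $1\le k\le(d+1)/2$, the kernel of $\ell:(A_0)_{k-1}\to(A_0)_k$ has dimension
at most
$$\sum_{\substack{\sigma\in\Delta\\|\sigma|\le k-3}}
\binom{d+1-|\sigma|}{k-|\sigma|}\,t_{d-k}(\lk\sigma).$$
\end{thm}

\begin{proof}
For a link $L$ in $\Delta$, the universal coefficient theorem gives
$b_i(L)=t_i(L)+t_{i-1}(L)$ for all $i$. So the inner sum in \eqref{eps} equals
$t_{d-k}(\lk\sigma)$. As $\Delta$ is a normal pseudomanifold, the displayed number
is $\eps_k(\Delta)$.

Since $R_0$ is Cohen--Macaulay, $H_p(\Theta;R_0)=0$ for $p\ge2$, and
$H_1(\Theta;R_0)_k$ is the kernel in question. Thus its dimension is
$\chi_{\ge1}(R_0)_k$. The degree $k$ parts of the Koszul complexes of $\Theta$ on
$R_0$ and on $R$ are the two fibers of one complex
$\cdots\to P_1\xrightarrow{\partial}P_0$ of free modules over the discrete
valuation ring $\Z[a_{iv}]_{(2)}$. In each fiber,
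$$\chi_{\ge1}=\sum_{p\ge1}(-1)^{p-1}\operatorname{rank}P_p-\operatorname{rank}\partial .$$
The rank of $\partial$ does not increase under reduction modulo 2. Hence
$\chi_{\ge1}(R_0)_k\le\chi_{\ge1}(R)_k\le\eps_k(\Delta)$ by
Theorem~\ref{inequality}.
\end{proof}

In particular, $\Delta$ is always Lefschetz in degrees $k\le2$ within the above
range. In degree 3, the kernel is bounded by
$\binom{d+1}{3}t_{d-3}(\Delta)$, which does not depend on the triangulation.
Applying the theorem to links, we get a more flexible criterion.

\begin{cor}\label{local}
Let $3\le k\le(d+1)/2$. Assume that there is an integer $s$ with
$0\le s\le d+1-2k$ such that $\rH_{d-s-k}(\lk\sigma;\Z)$ has no 2-torsion for all
faces $\sigma$ with $s\le|\sigma|\le s+k-3$. Then $\Delta$ is Lefschetz in
degree $k$.
\end{cor}

\begin{proof}
Assume that $0\ne f\in(A_0)_{k-1}$ and $\ell f=0$. Since $A_0$ is Gorenstein and
is spanned by squarefree monomials, there is a face $\tau$ with $|\tau|=s$ and
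$x_\tau f\ne0$. The product $x_\tau f$ depends only on the image $f'$ of $f$ in
$K_0[\operatorname{st}\tau]/(\theta)$, where $\operatorname{st}\tau$ is the closed
star. Hence $f'\ne0$. Eliminating the variables of $\tau$ by means of $s$ of the
forms $\theta_i$, we identify this ring with $K_0[\lk\tau]$ modulo $d-s$ linear
forms. The coefficients of these forms and of the image of $\ell$ are still
algebraically independent. So $\lk\tau$ is not Lefschetz in degree $k$. But
$k\le(d-s+1)/2$, and the bound of Theorem~\ref{Gor} for $\lk\tau$ is zero by
assumption. This is a contradiction.
\end{proof}

\begin{cor}\label{gconj}
Let $\Delta$ be a Gorenstein* complex of dimension $d-1$ over any field, and $X$
its geometric realization. Each of the following conditions implies that
$\Delta$ satisfies the $g$-conjecture.
\begin{itemize}
\item[(a)] $d\le7$, and $\rH_{d-3}(X;\Z)$ has no 2-torsion.
\item[(b)] $\rH_i(\lk\sigma;\Z)$ has no 2-torsion for all $\sigma\in\Delta$ and
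all $i\ge d/2$.
\item[(c)] For each $c$ with $2\le c\le\lfloor d/2\rfloor-1$, the set of points
$x\in X$ at which $H_{d-1-c}(X,X\setminus\{x\};\Z)$ has 2-torsion is empty or has
dimension less than $\lceil d/2\rceil-1-c$.
\end{itemize}
The conditions {\rm (a)} and {\rm (c)} depend only on the topological space $X$.
\end{cor}

\begin{proof}
Under (a) or (b), the bound of Theorem~\ref{Gor} vanishes for all $k\le d/2$.
Assume (c), and let $3\le k\le d/2$. We apply Corollary~\ref{local} with
$s=d+1-2k\ge1$. Let $|\sigma|=s+a$ with $0\le a\le k-3$, and set $c:=k-1-a$. For
a point $x$ in the interior of $\sigma$, we have
$$\rH_{d-s-k}(\lk\sigma;\Z)\cong H_{d-1-c}(X,X\setminus\{x\};\Z).$$
Since $\dim\sigma=d-k-1-c\ge\lceil d/2\rceil-1-c$, this group has no 2-torsion.
\end{proof}

\begin{exmp}
Let $d\ge5$, and let $G\subset SO(d)$ be a finite group with no subgroup of
index 2. Any triangulation $\Delta$ of $X:=S^{d-1}/G$ is Gorenstein* over $\Q$.
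Let $Z\subset X$ be the image of the union of those fixed spheres of subgroups of
$G$ which have codimension at least 3. Then $X\setminus Z$ is a manifold. It is
the quotient of a simply connected space by $G$, so its fundamental group is a
quotient of $G$. As $\dim Z\le d-4$, we have
$$H_{d-2}(X;\F_2)\subset H_{d-2}(X,Z;\F_2)\cong H^1(X\setminus Z;\F_2)=0 .$$
Hence $t_{d-3}(\Delta)=0$ and $\Delta$ is Lefschetz in degree 3, whatever the
2-torsion of the other links may be. If $d\le7$, all triangulations of $X$
satisfy the $g$-conjecture.
\end{exmp}

\begin{rem}
Some assumption on the torsion is necessary for the Lefschetz property. The
rational homology 6-sphere of \cite[Appendix~B]{AH} contains the full 3-skeleton
of the simplex on nine vertices, and is not Lefschetz in degree 4. It has
2-torsion in its vertex links, in accordance with Theorem~\ref{Gor}. We do not
know whether the assumption is necessary for the numerical statement. By
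Corollary~\ref{local}, a counterexample of dimension 5 would have 2-torsion both
in $H_3(\Delta;\Z)$ and in $H_2(\lk v;\Z)$ for some vertex $v$.
\end{rem}

\end{document}
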